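\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1:}}

\begin{document}
\title[Strongly coupled Liouville systems]{Classification of All Solutions to Strongly Coupled Two-Component Liouville Systems with a Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J47, 35J61, 35B06}
\keywords{Liouville system, classification of solutions, symmetry breaking}

\begin{abstract}
Let $A=(a_{ij})$ be a nonnegative, symmetric, invertible $2\times2$ matrix with $a_{11}+a_{22}\le 2a_{12}$. For every $\beta>-2$ we classify all solutions of
$$\Delta u_i+\sum_{j=1}^2a_{ij}|x|^{\beta}e^{u_j}=0\ \mbox{ in }\R^2,\qquad \int_{\R^2}|x|^\beta e^{u_i}<\infty,\qquad i=1,2,$$
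with no assumption on their symmetry or on the size of their energy. If $\beta/2$ is not an integer, all solutions are radial. If $\beta/2+1=N$ is an integer, they are the pull-backs under $z\mapsto z^N-a$ of the radial solutions for $\beta=0$. The inequality on $A$ is sharp. We also prove non-degeneracy, which for radial solutions extends to any number of equations.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this article is the singular Liouville system
\begin{equation}\label{general}
\left\{\begin{array}{l}
\Delta u_i+\sum_{j\in I}a_{ij}|x|^{\beta_j}e^{u_j}=0\quad\mbox{in }\R^2,\qquad i\in I:=\{1,\dots,n\},\\[2mm]
\sigma_i:=\frac1{2\pi}\int_{\R^2}|x|^{\beta_i}e^{u_i}<\infty,\qquad i\in I,
\end{array}\right.
\end{equation}
where $\beta_i>-2$ and
$$(H1):\quad A=(a_{ij})\mbox{ is symmetric, entrywise nonnegative, irreducible and invertible.}$$
Solutions are continuous and satisfy the equations in the sense of distributions. We call $\sigma=(\sigma_1,\dots,\sigma_n)$ the energy of $u$. We identify $x\in\R^2$ with $z\in\C$, write $\N=\{1,2,\dots\}$, and use ``radial'' to mean radial about the origin.

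For one equation, Prajapat and Tarantello \cite{PT} found all solutions. They are radial unless $1+\beta_1/2\in\N$, in which case one more complex parameter appears. For systems there is in general no formula for the solutions, and the classification of Lin and Zhang \cite{LZ14} concerns the radial ones. Our aim is to remove the radial assumption for positive exponents of any size. We treat the case in which the components carry the same singular source:
\begin{equation}\label{sys}
\Delta u_i+\sum_{j\in I}a_{ij}|x|^{\beta}e^{u_j}=0\ \mbox{ in }\R^2,\qquad \sigma_i<\infty,\qquad i\in I.
\end{equation}
The case $\beta=0$ is called the regular system. Put
$$\nu=1+\frac\beta2,\qquad \Lambda_J(\sigma)=4\nu\sum_{i\in J}\sigma_i-\sum_{i,j\in J}a_{ij}\sigma_i\sigma_j,$$
$$\Gamma_\beta=\{\sigma\in(0,\infty)^n:\ \Lambda_I(\sigma)=0,\ \ \Lambda_J(\sigma)>0\mbox{ for }\emptyset\ne J\subsetneq I\}=\nu\,\Gamma_0 .$$
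For $\eta\in\Gamma_0$ we fix a radial solution $U^\eta=U^\eta(r)$ of the regular system with energy $\eta$ (see Theorem A below). Our strong coupling condition is
$$(S):\quad X\cdot AX\le0\quad\mbox{for all }X\in\R^n\mbox{ with }X_1+\dots+X_n=0 .$$
For $n=2$ it reads $a_{11}+a_{22}\le 2a_{12}$. Our main result is the following.

\begin{thm}\label{main}
Let $n=2$, let $A$ satisfy $(H1)$ and $(S)$, and let $\beta>-2$.
\begin{enumerate}
\item System (\ref{sys}) has a solution with energy $\sigma$, radial or not, if and only if $\sigma\in\Gamma_\beta$.
\item The solutions with energy $\sigma=\nu\eta\in\Gamma_\beta$ are exactly
\begin{equation}\label{formula}
u_i(z)=U_i^\eta\big(\mu|z^\nu-a|\big)+2\log(\mu\nu),\qquad i\in I,
\end{equation}
where $\mu>0$, $a\in\C$, and $a=0$ if $\nu\notin\N$.
\end{enumerate}
In particular, if $\nu\notin\N$, every solution is radial and is determined by its energy up to scaling.
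\end{thm}

The two closest earlier results hold for every $n$ and also for unequal exponents. We state them for (\ref{sys}).

\medskip

\emph{Theorem A (Lin--Zhang \cite[Theorems 1.1, 1.2]{LZ14}). Assume $(H1)$. A radial solution with energy $\sigma$ exists if and only if $\sigma\in\Gamma_\beta$, and it is unique up to the scaling $u_i(\mu x)+2\nu\log\mu$. If $\beta<0$, every solution is radial.}

\medskip

For $\beta=0$ this goes back to Chipot--Shafrir--Wolansky \cite{CSW} and Lin--Zhang \cite{LZ10}. The radial singular problem was also solved by Poliakovsky and Tarantello \cite{PoT1}. The symmetry statement comes from moving planes, which do not apply when $\beta>0$. For positive exponents the best result we know is a recent perturbation theorem.

\medskip

\emph{Theorem B (Cheng--Li--Zhang \cite[Theorem 1.1]{CLZ}). Assume $(H1)$ and let $K\subset\Gamma_0$ be compact. There is $\varepsilon>0$ such that, for $0<\beta<\varepsilon$, every solution with ${\rm dist}(\sigma,K)<\varepsilon$ is radial and non-degenerate modulo scaling.}

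\medskip

For strongly coupled pairs, Theorem \ref{main} removes both the smallness of $\beta$ and the restriction on the energy, and it covers the integer values of $\nu$, where non-radial solutions exist. Its first statement confirms, for this class, the expectation of Poliakovsky and Tarantello \cite[Section 2]{PoT2} that the radial solvability conditions remain necessary without symmetry.

A common exponent is what occurs at a singular source in the degree theory of Gu and Zhang \cite{GZ}. The hypothesis on $A$ used there and in \cite{LZ11} reads $\max(a_{11},a_{22})\le a_{12}$ when $n=2$, and so implies $(S)$. Our second theorem shows that $(S)$ is exactly the condition under which the dichotomy of Prajapat and Tarantello persists, apart from matrices for which there is no solution at all.

\begin{thm}\label{sharp}
Let $n=2$, let $A$ satisfy $(H1)$, and suppose $a_{11}+a_{22}>2a_{12}$. If $a_{11}a_{22}=0$, then (\ref{sys}) has no solution for any $\beta>-2$. If $a_{11}a_{22}>0$, then (\ref{sys}) has a non-radial solution for some $\beta>0$ with $\nu\notin\N$.
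\end{thm}

Our last result concerns the linearized system. Non-degeneracy was known for $\beta<0$ \cite{LZ14}, for $\beta=0$ \cite{LZ13}, and in the range of Theorem B. See \cite{DEM} for one equation with $\nu\in\N$.

\begin{thm}\label{nondeg}
Let $A$ satisfy $(H1)$ and $(S)$, let $\beta>-2$, and let $u$ solve (\ref{sys}). Suppose that $n=2$, or that $n$ is arbitrary and $u$ is radial, so that $u$ has the form (\ref{formula}). Then the space of bounded solutions of
\begin{equation}\label{lin}
\Delta\psi_i+\sum_{j\in I}a_{ij}|x|^\beta e^{u_j}\psi_j=0\ \mbox{ in }\R^2,\qquad i\in I,
\end{equation}
is spanned by $\partial_\mu u$ if $\nu\notin\N$, and by $\partial_\mu u$, $\partial_{{\rm Re}\,a}u$, $\partial_{{\rm Im}\,a}u$ if $\nu\in\N$.
\end{thm}

\begin{rem}
Theorem \ref{main} does not treat $n\ge3$ or unequal exponents, so it does not contain Theorems A and B in their full generality. Theorem \ref{nondeg} suggests that Theorem \ref{main} may hold for all $n$, but we do not prove this.
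\end{rem}

The proof of Theorem \ref{main} starts from the holomorphic stress-energy tensor of the system, which vanishes. It is the first of the conserved quantities used for the Toda system in \cite{LWY}. For one equation it determines the solution. For two equations it leaves one complex second derivative free. We show that, under $(S)$, the radial solutions realize every value of $u$ and of one combination of the gradients. The mismatch $\Omega$ in the remaining combination satisfies $|\bar\partial\Omega|\le h|\Omega|$ with $h=o(1/|z|)$, and therefore vanishes. Comparison with a transitive family of model solutions is the method of Hopf \cite{Hopf}, as developed for surfaces and scalar equations by G\'alvez and Mira \cite{GM,Mira}. What is new here is that the conservation law makes this method available for a system, and that $(S)$ gives the transitivity. Theorem \ref{sharp} is proved by bifurcation in $\beta$. Bifurcation in the coupling constant was used by Battaglia, Gladiali and Grossi \cite{BGG} to find non-radial solutions of regular competitive systems.

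Section two collects the tools. Theorems \ref{main}, \ref{sharp} and \ref{nondeg} are proved in sections three, four and five. The appendix contains the proofs of the tools that are not quoted from the literature.

\section{Preliminary results}

In this section $n$ is arbitrary and $A$ satisfies $(H1)$. The first lemma is taken from \cite[Lemmas 2.1, 2.3, 2.4, 3.2]{LZ14}.

\begin{lem}\label{known}
(a) Every solution of (\ref{sys}) satisfies $(A\sigma)_i>2\nu$ and, as $|x|\to\infty$,
$$u_i=-(A\sigma)_i\log|x|+c_i+o(1),\qquad \nabla u_i=-(A\sigma)_i\frac{x}{|x|^2}+o(|x|^{-1}).$$
(b) For each value $U(0)\in\R^n$, the equations $\Delta U_i+\sum_ja_{ij}e^{U_j}=0$ have a unique radial solution on $\R^2$. Its energy is finite if all $a_{ii}>0$.

\noindent(c) If $u$ is a radial solution of (\ref{sys}), the bounded radial solutions of (\ref{lin}) are the multiples of $(ru_i'+2\nu)_{i\in I}$.
\end{lem}

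We call the solutions in (b) \emph{profiles}. Their energy may be infinite.

Write $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$. For a local solution $u$ of the equations in (\ref{sys}) on $\C^*=\C\setminus\{0\}$, set
$$\rho_i=|z|^\beta e^{u_i},\qquad R=\sum_i\rho_i,\qquad \xi=A^{-1}\partial u,\qquad P=\sum_i\xi_i,$$
$$Q=\partial P-\frac12\,\xi\cdot A\xi-\frac{\beta}{2z}P,$$
where the dot product is complex bilinear. Then
\begin{equation}\label{basic}
\bar\partial\xi=-\frac{\rho}{4},\qquad \bar\partial P=-\frac R4,\qquad \partial R=\rho\cdot A\xi+\frac{\beta}{2z}R .
\end{equation}

\begin{lem}\label{stress}
If $\beta\ge0$ and $u$ solves (\ref{sys}), then $Q\equiv0$ and $\Lambda_I(\sigma)=0$.
\end{lem}

For a profile $U$ we use the variable $t=\log r$ and put
$$V_i(t)=U_i(e^t)+2t,\qquad \varrho_i=e^{V_i},\qquad M_i(t)=\int_{-\infty}^t\varrho_i,\qquad m=\sum_iM_i .$$
Then $V_i'=2-(AM)_i$, so each $V_i$ is concave.

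\begin{lem}\label{profile}
A profile is a smooth function of $(r^2,U(0))\in[0,\infty)\times\R^n$. It satisfies $\xi=-M/(2z)$ and $Q\equiv0$ (with $\beta=0$), and
\begin{equation}\label{ode}
M'=\varrho,\qquad \varrho_i'=\varrho_i\big(2-(AM)_i\big),\qquad m'=2m-\tfrac12M\cdot AM .
\end{equation}
\end{lem}

The next lemma is a form of the similarity principle of Bers and Vekua \cite{Vekua}.

\begin{lem}\label{liouville}
Let $f\in C^1(\C^*;\C)$ be bounded, with $f=O(1/|z|)$ at infinity. Suppose $|\bar\partial f|\le h|f|$, where $h$ is bounded and $h=o(1/|z|)$ at infinity. Then $f\equiv0$.
\end{lem}

The last lemma is used only in sections four and five. Let $(M,\varrho)$ be a solution of (\ref{ode}) on $\R$ with $\varrho_i\ge0$ and $m>0$. With $\mathbf e_i$ the standard basis of $\R^n$, put
$$y=\frac Mm,\qquad \gamma=1-\tfrac12\,y\cdot AM,\qquad D={\rm diag}(\varrho_i),\qquad W=\sum_i\varrho_i(\mathbf e_i-y)\otimes(\mathbf e_i-y).$$
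The matrix $W$ is positive semidefinite. For smooth $\phi:\R\to\R^n$ with $\Phi=\sum_i\phi_i$, define
$$L\phi=\phi''+DA\phi,\qquad E\phi=2\Phi'-2\Phi+M\cdot A\phi,\qquad \Pi\phi=\phi-\Phi y .$$
The combination $\Pi\phi$ is modelled on the Mukhanov--Sasaki variable of cosmological perturbation theory. Its components sum to zero.

\begin{lem}\label{ident}
With $\chi=\Pi\phi$ we have
\begin{align}
E(L\phi)&=(E\phi)'',\label{id1}\\
\Pi(L\phi)&=\chi''+WA\chi+(E\phi)\,y',\label{id2}\\
(E\phi)'+\gamma E\phi&=2\sum_i(L\phi)_i-2\Phi+M\cdot A\chi'+(\gamma M-\varrho)\cdot A\chi.\label{id3}
\end{align}
\end{lem}

Suppose $M$, $\varrho$ and $y$ are bounded, as they are for a profile of finite energy. For $\omega>0$ let $\mathcal N_\omega$ be the space of bounded solutions of $L\phi=\omega^2\phi$. If $\phi\in\mathcal N_\omega$, then $\phi'$ is bounded, and by (\ref{id1}) $E\phi$ is a bounded solution of $f''=\omega^2f$. Hence
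\begin{equation}\label{master}
E\phi=0\quad\mbox{and}\quad\chi''+WA\chi=\omega^2\chi\qquad\mbox{for all }\phi\in\mathcal N_\omega .
\end{equation}

\section{Proof of Theorem \ref{main}}

Throughout this section $n=2$ and
$$\delta:=2a_{12}-a_{11}-a_{22}\ge0 .$$
For $\theta,p\in[0,1]$ write $\hat\theta=(\theta,1-\theta)$ and
\begin{align*}
k(\theta)&=\hat\theta\cdot A\hat\theta=a_{11}\theta+a_{22}(1-\theta)+\delta\theta(1-\theta),\\
\ell(\theta)&=(1,-1)\cdot A\hat\theta=a_{12}-a_{22}-\delta\theta,\\
g(p,\theta)&=\hat p\cdot A\hat\theta-\tfrac12k(\theta).
\end{align*}
Since $k'=2\ell$ and $k''=-2\delta$,
\begin{equation}\label{g}
g(p,\theta)=\tfrac12k(\theta)+\ell(\theta)(p-\theta)=\tfrac12k(p)+\tfrac\delta2(p-\theta)^2\ge0 .
\end{equation}
Also $k>0$ on $(0,1)$, because $a_{12}>0$. To a local solution we attach the quantities
$$s=u_1-u_2,\qquad \tau=\frac{4|P|^2}{R},\qquad p=p(s)=\frac{e^s}{1+e^s}=\frac{\rho_1}R ,$$
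which are invariant under scaling. We abbreviate
$$G=1+\tau g(p,\theta),\qquad K=1+\tfrac12\tau k(\theta)=G-\tau\ell(\theta)(p-\theta).$$
Both are at least $1$.

\begin{lem}\label{deriv}
Let $u$ be a local solution with $Q=0$. If $\xi=P\hat\theta+\Omega\,(1,-1)$ at some point, with $\theta\in[0,1]$ and $\Omega\in\C$, then at that point
$$\partial s=\ell(\theta)P-\delta\Omega,\qquad
\partial\tau=-GP+\delta\tau(p-\theta)\Omega-\frac{2\delta\bar P\Omega^2}{R}.$$
\end{lem}

\pf{Lemma \ref{deriv}} The first formula is $\partial s=(1,-1)\cdot A\xi$. From $Q=0$ and (\ref{basic}),
$$\partial P=\tfrac12k(\theta)P^2+\ell(\theta)P\Omega-\tfrac\delta2\Omega^2+\frac{\beta P}{2z},\qquad \partial\bar P=-\frac R4,$$
$$\frac{\partial R}{R}=(\hat p\cdot A\hat\theta)P+\ell(p)\Omega+\frac\beta{2z}.$$
Insert these in $\partial\tau=4(\bar P\partial P+P\partial\bar P)/R-\tau\,\partial R/R$. The terms containing $\beta$ cancel, and $\ell(\theta)-\ell(p)=\delta(p-\theta)$. $\Box$

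\subsection{The family of profiles}

\begin{lem}\label{family}
There is a smooth function $\Theta:\R\times[0,\infty)\to(0,1)$ with $\Theta_s>0$ such that every profile satisfies $\xi_1=\Theta(s,\tau)P$. With $G$ and $\ell$ evaluated at $\theta=\Theta$,
\begin{equation}\label{pde}
\tau\,(G\Theta_\tau-\ell\,\Theta_s)=p-\Theta .
\end{equation}
Moreover, every value of $(u,P)\in\R^2\times\C$ is attained at any prescribed point by a translate of a profile.
\end{lem}

\pf{Lemma \ref{family}} Up to scaling, a profile is determined by $c=U_1(0)-U_2(0)$. We take $U(0)=(c,0)$ and set $\theta=M_1/m\in(0,1)$. By Lemma \ref{profile}, $P=-m/(2z)$, $\xi=P\hat\theta$ and $\tau=m^2/m'$. Lemma \ref{deriv} with $\Omega=0$, together with $M'=\varrho$, gives
$$s'=-\ell m,\qquad \tau'=Gm,\qquad \theta'=\frac{m(p-\theta)}{\tau}.$$
Each $M_i$, and hence $\tau$, is $r^2$ times a positive smooth function of $(r^2,c)$. Since $\tau'\ge m$ and $m$ is increasing, $r^2\mapsto\tau$ is a diffeomorphism of $[0,\infty)$. So $s$ and $\theta$ are smooth functions of $(\tau,c)\in[0,\infty)\times\R$, and
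\begin{equation}\label{char}
\frac{ds}{d\tau}=-\frac{\ell}{G},\qquad \frac{d\theta}{d\tau}=\frac{p-\theta}{\tau G},\qquad s(0,c)=c,\quad\theta(0,c)=p(c).
\end{equation}
This system is cooperative. Indeed $g_p=\ell$ and $g_\theta=-\delta(p-\theta)$ by (\ref{g}), so
$$\frac{\partial}{\partial\theta}\Big(-\frac\ell G\Big)=\frac{\delta K}{G^2}\ge0,\qquad
\frac{\partial}{\partial s}\Big(\frac{p-\theta}{\tau G}\Big)=\frac{p(1-p)K}{\tau G^2}>0 .$$
The derivatives $s_c$ and $\theta_c$ are positive for small $\tau$ by the initial conditions. They solve a linear system with nonnegative off-diagonal coefficients, so they stay positive for all $\tau$. Also $|s(\tau,c)-c|\le\tau\max|\ell|$. Hence $(c,\tau)\mapsto(s,\tau)$ is a diffeomorphism of $\R\times[0,\infty)$, and we can define $\Theta$ by
$$\Theta(s(\tau,c),\tau)=\theta(\tau,c).$$
Then $\Theta_s=\theta_c/s_c>0$, and (\ref{pde}) follows from (\ref{char}).

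Finally, let a value of $(u,P)$ be given. It determines $(s,\tau)$, and hence $c$ and a radius. A scaling of this profile gives the required value of $R$, and therefore those of $u$ and $|P|$. If $P\ne0$, we obtain the required argument of $P$ by choosing the direction of the center from the prescribed point. $\Box$

\subsection{A Cauchy--Riemann inequality}

Let $\beta\ge0$ and let $u$ be any solution of (\ref{sys}). On $\C^*$ define the smooth function
$$\Omega=\xi_1-\Theta(s,\tau)P=(1-\Theta)\xi_1-\Theta\xi_2 .$$
Then $\xi=P\hat\Theta+\Omega\,(1,-1)$, and $Q=0$ by Lemma \ref{stress}. By (\ref{basic}),
$$\bar\partial\Omega=-\frac R4(p-\Theta)-P\big(\Theta_s\,\overline{\partial s}+\Theta_\tau\,\overline{\partial\tau}\big).$$
We substitute the formulas of Lemma \ref{deriv}. The terms that do not contain $\Omega$ add up to
$$-\frac R4(p-\Theta)+|P|^2(G\Theta_\tau-\ell\Theta_s),$$
which is zero by (\ref{pde}), since $|P|^2=\tau R/4$. What remains is
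\begin{equation}\label{vekua}
\bar\partial\Omega=\delta\big(\Theta_s-(p-\Theta)\tau\Theta_\tau\big)P\,\bar\Omega+\frac{2\delta\,\Theta_\tau P^2}{R}\,\bar\Omega^2 .
\end{equation}
Both $|P|$ and $|\Omega|$ are at most $|\xi_1|+|\xi_2|\le C/(1+|z|)$. Therefore
\begin{equation}\label{ineq}
|\bar\partial\Omega|\le\frac{C\delta\,B(z)}{1+|z|}\,|\Omega|,\qquad B(z):=\big(\Theta_s+\tau|\Theta_\tau|\big)\big(s(z),\tau(z)\big).
\end{equation}
Note that $\tau$ may be unbounded near the origin as well as at infinity.

\begin{lem}\label{bound}
$B$ is bounded on $\C^*$. If $\delta>0$, then $B(z)\to0$ as $|z|\to\infty$.
\end{lem}

\pf{Lemma \ref{bound}} Put $q=\Theta_s$, $d=p-\Theta\in(-1,1)$ and $p_s=p(1-p)\le\frac14$. By (\ref{pde}),
\begin{equation}\label{thetatau}
\tau\Theta_\tau=\frac{d+\tau\ell q}{G}.
\end{equation}
Divide (\ref{pde}) by $\tau$ and differentiate in $s$:
$$Gq_\tau-\ell q_s+(\ell p_s-\delta d\,q)\,\tau\Theta_\tau+\delta q^2=\frac{p_s-q}{\tau}.$$
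Along a curve (\ref{char}) the first two terms equal $G\frac{dq}{d\tau}$. Using (\ref{thetatau}) and $K=G-\tau\ell d$ we get
$$G^2\frac{dq}{d\tau}=\frac{Kp_s}{\tau}-\delta Kq^2-\Big(\frac G\tau+\tau\ell^2p_s-\delta d^2\Big)q .$$
Since $q>0$, this gives
\begin{equation}\label{riccati}
G^2\frac{dq}{d\tau}\le\frac{\frac14-q}{\tau}+\frac{k(\Theta)}8-\delta q(q-1)-\frac\delta2\,\tau k(\Theta)q^2,\qquad q|_{\tau=0}\le\frac14 .
\end{equation}

Next we describe $u$ at infinity. Write $\sigma=|\sigma|\hat\theta_*$ with $|\sigma|=\sigma_1+\sigma_2$ and $\theta_*\in(0,1)$, and let
$$g_1(\theta)=g(1,\theta)=\tfrac12\big(a_{11}+\delta(1-\theta)^2\big),\qquad g_2(\theta)=g(0,\theta)=\tfrac12\big(a_{22}+\delta\theta^2\big).$$
The identity $\Lambda_I(\sigma)=0$ says that $|\sigma|k(\theta_*)=4\nu$. Hence $(A\sigma)_i-2\nu=|\sigma|g_i(\theta_*)$. By Lemma \ref{known}(a), $g_i(\theta_*)>0$, $zP\to-|\sigma|/2$, and
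$$\log(|z|^2\rho_i)=-|\sigma|g_i(\theta_*)\log|z|+O(1).$$
Consequently, as $|z|\to\infty$,
\begin{equation}\label{slope}
\tau\to\infty,\qquad \frac{s}{\log\tau}\to H(\theta_*),\qquad\mbox{where }H=\frac{g_2-g_1}{\min(g_1,g_2)} .
\end{equation}

\smallskip
Case 1: $\delta=0$. Here $a_{ii}=2g_i(\theta_*)>0$, so $g=k(p)/2$ has a positive lower bound. By (\ref{riccati}), $\frac{dq}{d\tau}\le C(1+\tau)^{-2}$ whenever $q\ge\frac14$. So $q$ is bounded, and by (\ref{thetatau}) so is $\tau\Theta_\tau$.

\smallskip
Case 2: $\delta>0$. The right side of (\ref{riccati}) is negative for $q\ge C_0$, if $C_0=C_0(A)$ is large. Thus $q\le C_0$ on $\R\times[0,\infty)$. When $z$ stays bounded, so does $s(z)$, and $g\ge k(p)/2$ is bounded away from zero. By (\ref{thetatau}), $B$ is bounded on bounded subsets of $\C^*$.

To treat large $z$, choose $0<\theta_-<\theta_*<\theta_+<1$. For $\theta\in(0,1)$ we have $a_{11}\theta<k(\theta)$ and $a_{22}(1-\theta)<k(\theta)$, which means that $4\hat\theta/k(\theta)\in\Gamma_0$. By Theorem A there are profiles with energies $4\hat\theta_\pm/k(\theta_\pm)$. Let $c_\pm$ be their parameters. Formula (\ref{slope}) applies to them with $\theta_\pm$ in place of $\theta_*$. The quotient $g_2/g_1$ is strictly increasing on $(0,1)$, and hence so is $H$. Therefore
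$$s(\tau(z),c_-)<s(z)<s(\tau(z),c_+)\qquad\mbox{for large }|z|,$$
so that $(s(z),\tau(z))$ lies on a curve (\ref{char}) with $c_-<c<c_+$.

The continuous functions $\theta(\cdot,c_\pm)$ take values in $(0,1)$ and tend to $\theta_\pm$. Since $\theta_c>0$, there is $\varepsilon>0$ with $\varepsilon\le\theta(\tau,c)\le1-\varepsilon$ for all $\tau\ge0$ and $c\in[c_-,c_+]$. By (\ref{g}) and compactness, $k(\theta)$ and $g(p,\theta)$ have positive lower bounds for $p\in[0,1]$ and $\theta\in[\varepsilon,1-\varepsilon]$. So on these curves $C^{-1}\tau\le G\le C\tau$ for $\tau\ge1$, and (\ref{riccati}) gives
$$\frac{dq}{d\tau}\le\frac{C}{\tau^2}-\frac{q^2}{C\tau},\qquad\tau\ge1,$$
with $C$ independent of $c\in[c_-,c_+]$. For large $C_1$ the function $C_1/(1+\log\tau)$ is a supersolution that exceeds $C_0$ at $\tau=1$. Hence $q\le C_1/(1+\log\tau)$, and $\tau|\Theta_\tau|\le C(\tau^{-1}+q)$ by (\ref{thetatau}). Since $\tau(z)\to\infty$, we conclude that $B(z)\to0$. $\Box$

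\subsection{Completion of the proof}

By a change of variables, (\ref{formula}) solves (\ref{sys}) and has energy $\nu\eta$. It remains to show that every solution $u$ has this form for some $\eta\in\Gamma_0$. For $\beta<0$ this follows from Theorem A, so let $\beta\ge0$.

By (\ref{ineq}) and Lemmas \ref{bound} and \ref{liouville}, $\Omega\equiv0$. Together with $Q\equiv0$, this shows that $(u,P)$ solves
\begin{equation}\label{closed}
\partial u=P\,A\hat\Theta,\qquad \partial P=\tfrac12k(\Theta)P^2+\frac{\beta P}{2z},\qquad \bar\partial P=-\frac R4 ,
\end{equation}
where $\Theta=\Theta(s,\tau)$. Since $u$ is real, (\ref{closed}) expresses all first derivatives of $(u,P)$ as smooth functions of $(z,u,P)\in\C^*\times\R^2\times\C$. By uniqueness for ordinary differential equations along paths, two solutions of (\ref{closed}) on the universal cover of $\C^*$ coincide if they agree at one point.

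On this cover let $\zeta=z^\nu/\nu$, so that $|d\zeta/dz|^2=|z|^\beta$. For a profile $U$ and $b\in\C$, the function $\tilde u=U(|\zeta-b|)$ solves the equations in (\ref{sys}). Its quantities are related to those of $U$, evaluated at $\zeta-b$, by
$$\tilde\xi=z^{\nu-1}\xi_U,\qquad \tilde R=|z|^\beta R_U,\qquad (\tilde s,\tilde\tau)=(s_U,\tau_U),\qquad \tilde Q=z^{2\nu-2}Q_U=0 .$$
By Lemma \ref{family}, $(\tilde u,\tilde P)$ solves (\ref{closed}), and we can choose $U$ and $b$ so that it agrees with $(u,P)$ at the point $\log z=0$. Therefore
\begin{equation}\label{lift}
u=U(|\zeta-b|)\quad\mbox{on the whole cover.}
\end{equation}
The function $u$ is single-valued and $U_1$ is strictly decreasing. Hence $|e^{2\pi i\nu}\zeta-b|=|\zeta-b|$ for all $\zeta\ne0$, which forces $b=0$ unless $\nu\in\N$. In either case (\ref{lift}) shows that $U$ has the finite energy $\eta=\sigma/\nu$. By Theorem A, $\eta\in\Gamma_0$ and $U$ is a scaling of $U^\eta$. This is (\ref{formula}) with $a=\nu b$, and both statements of Theorem \ref{main} follow. $\Box$

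\section{Proof of Theorem \ref{sharp}}

Now $n=2$ and $\delta=2a_{12}-a_{11}-a_{22}<0$. Suppose first that one diagonal entry vanishes, say $a_{22}=0$, so that $a_{11}>2a_{12}$. By Lemma \ref{stress} (or Theorem A if $\beta<0$), a solution would satisfy
$$\sigma_1(a_{11}\sigma_1-4\nu)+2\sigma_2(a_{12}\sigma_1-2\nu)=0 .$$
But $a_{12}\sigma_1=(A\sigma)_2>2\nu$, so both terms are positive. Hence there is no solution.

From now on $a_{11},a_{22}>0$. Every profile then has finite energy, and $\varrho$ decays exponentially as $t\to\pm\infty$. Writing $\chi=f\,(1,-1)$, we turn the second equation of (\ref{master}) into
\begin{equation}\label{schr}
f''+Ff=\omega^2f,\qquad F=|\delta|\,(\varrho_1y_2^2+\varrho_2y_1^2)>0 .
\end{equation}
On the line, $-d^2/dt^2-F$ has a negative lowest eigenvalue $-\omega_0^2$, with $\omega_0>0$. It is simple, and it is the only eigenvalue with a positive eigenfunction. The number $\omega_0$ depends only on $c=U_1(0)-U_2(0)$, because a scaling of $U$ translates $t$.

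\begin{lem}\label{iso}
If $\omega\ne1$, then $\Pi$ is an isomorphism from $\mathcal N_\omega$ onto the space of bounded solutions of (\ref{schr}).
\end{lem}

\pf{Lemma \ref{iso}} The solutions of $L\phi=\omega^2\phi$ form a space of dimension four. By (\ref{id1}), those with $E\phi\equiv0$ form a subspace of dimension at least two. By (\ref{id2}), $\Pi$ maps this subspace into the two-dimensional solution space of (\ref{schr}). On the subspace, (\ref{id3}) reads
$$2(1-\omega^2)\Phi=M\cdot A\chi'+(\gamma M-\varrho)\cdot A\chi .$$
So this map is injective, hence bijective, and $\phi=\chi+\Phi y$ is bounded exactly when $\chi$ is. By (\ref{master}) the subspace contains $\mathcal N_\omega$. $\Box$

\begin{lem}\label{nonres}
There is a profile with $1/\omega_0\notin\N$.
\end{lem}

\pf{Lemma \ref{nonres}} It suffices to show that $\omega_0(c)$ is continuous and not constant. The lowest eigenvalue depends continuously on $F\in L^1(\R)$, because $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$. Also, if concave functions converge locally uniformly to a function that tends to $-\infty$ at both ends of $\R$, then their exponentials eventually have a common exponentially decaying bound, and so converge in $L^1$. Applied to the $V_i$, these two facts give the continuity.

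We claim that
\begin{equation}\label{limit}
\lim_{c\to+\infty}\omega_0(c)=\max(\alpha,0),\qquad \alpha:=1-\frac{2a_{12}}{a_{11}} .
\end{equation}
Normalize $U(0)=(0,-c)$ and let $\eta$ be the energy. As $c\to+\infty$ we have $\varrho_2\le e^{2t-c}$, and $\varrho_1\to e^{2t}(1+a_{11}e^{2t}/8)^{-2}$ locally uniformly and in $L^1$. Hence $\eta_1\to4/a_{11}$, $y_2\to0$ pointwise, and $\varrho_1y_2^2\to0$ in $L^1$. The identity $\Lambda_I(\eta)=0$ gives
$$a_{22}\eta_2^2-(4\alpha+o(1))\eta_2=o(1).$$
If $\alpha\le0$, then $\eta_2\to0$. So $F\to0$ in $L^1$, and (\ref{limit}) holds.

If $\alpha>0$, let $t_c$ be the maximum point of $V_2$, so that $(AM)_2(t_c)=2$. For fixed $t$ the limit of $V_2'(t)$ exceeds $2\alpha$, so $t_c\to\infty$. Thus at $t_c$ we have $\varrho_1\to0$, $M_1\to4/a_{11}$ and $M_2\to2\alpha/a_{22}$. The last equation of (\ref{ode}) then gives $\varrho_2(t_c)\to2\alpha^2/a_{22}$. So $(M,\varrho)(\cdot+t_c)$ converges locally uniformly to the solution of (\ref{ode}) with
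$$M_1=\frac4{a_{11}},\qquad M_2=\frac{2\alpha}{a_{22}}(1+\tanh\alpha t),\qquad\varrho_1=0,\qquad \varrho_2=\frac{2\alpha^2}{a_{22}}\,{\rm sech}^2\alpha t .$$
By concavity, $F(\cdot+t_c)$ converges in $L^1$ to the potential $|\delta|\varrho_2y_1^2$ of this limit. For the limit, $\phi=(0,{\rm sech}\,\alpha t)$ belongs to $\mathcal N_\alpha$. By (\ref{master}), $y_1\,{\rm sech}\,\alpha t$ is a positive eigenfunction with eigenvalue $-\alpha^2$. This proves (\ref{limit}).

Exchanging the components gives the limit as $c\to-\infty$, with $a_{22}$ in place of $a_{11}$. If $\omega_0$ were constant, we would therefore have $a_{11}=a_{22}$ and $\omega_0\equiv1-2\kappa$, where $\kappa=a_{12}/a_{11}\in(0,\frac12)$. For $c=0$ the two components are then equal, and after a translation
$$F=\frac{2(1-\kappa)}{1+\kappa}\,{\rm sech}^2t .$$
The ground state is $({\rm sech}\,t)^{\omega_0}$, with $\omega_0(\omega_0+1)=2(1-\kappa)/(1+\kappa)$. For $\omega_0=1-2\kappa$ this says $(1-2\kappa)(1+\kappa)=1$, which is false for $\kappa>0$. $\Box$

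\medskip

\pf{Theorem \ref{sharp}} Fix a profile as in Lemma \ref{nonres}, with energy $\eta$. Bounded solutions of (\ref{schr}) decay exponentially, so they are eigenfunctions. Since $j\omega_0\ne1$ for all $j\in\N$, Lemma \ref{iso} gives
\begin{equation}\label{modes}
\mathcal N_{\omega_0}=\R\phi_0,\qquad \mathcal N_{j\omega_0}=\{0\}\quad(j\ge2),
\end{equation}
where $\phi_0=O(e^{-\omega_0|t|})$ and $\Pi\phi_0=f_0\,(1,-1)$ with $f_0>0$.

We work with $\R^2$-valued functions of $(t,\vartheta)\in\R\times(\R/2\pi\mathbb Z)$ that are even in $\vartheta$. Fix $\epsilon>0$ smaller than $\omega_0$, than $2$, and than the decay rates of $\varrho$. Using H\"older norms on the whole cylinder, let
$$Y=\{w:\cosh(\epsilon t)\,w\in C^{0,1/2}\},$$
$$X=\{w+b_0+b_1\tanh t:\ \cosh(\epsilon t)\,w\in C^{2,1/2},\ b_0,b_1\in\R^2\}.$$
The operator $\partial_t^2+\omega_0^2\partial_\vartheta^2:X\to Y$ is an isomorphism on functions of zero angular mean, because $\epsilon<\omega_0$. On functions of $t$ alone, its kernel consists of the constants and its range consists of the functions of zero integral. So it is Fredholm of index zero, and the same holds for its compact perturbation
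$$\mathcal L=\partial_t^2+\omega_0^2\partial_\vartheta^2+AD .$$
The operator $A^{-1}\mathcal L$ is symmetric on $X$. Also $V'\in X$ and $\mathcal LV'=0$.

Let $X_0=\{w\in X:\int w\cdot DV'=0\}$, and define the smooth map $\mathcal F:(X_0\times\R)\times(0,\infty)\to Y$ by
$$\mathcal F(w,\lambda;\omega)=w_{tt}+\omega^2w_{\vartheta\vartheta}+A(e^{V+w}-e^V)+\lambda ADV',$$
where exponentials are taken componentwise. Then $\mathcal F(0,0;\omega)=0$ for all $\omega$. The derivative in $(w,\lambda)$ at $(0,0;\omega_0)$ is $T(w,\lambda)=\mathcal Lw+\lambda ADV'$, which has index zero.

Suppose $T(w,\lambda)=0$. Pairing with $A^{-1}V'$ gives $\lambda=0$. The angular mean of $w$ is a multiple of $V'$ by Lemma \ref{known}(c), and it vanishes because $w\in X_0$. For $j\ge1$ the $j$-th Fourier coefficient of $A^{-1}w$ lies in $\mathcal N_{j\omega_0}$. By (\ref{modes}), the kernel of $T$ is spanned by $(A\phi_0\cos\vartheta,0)$.

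The mixed derivative of $\mathcal F$, in $\omega$ and along this vector, is $-2\omega_0A\phi_0\cos\vartheta$. If it were in the range of $T$, there would be a bounded $\phi$ with $L\phi-\omega_0^2\phi=\phi_0$. Since $E\phi_0=0$, (\ref{id1}) would give $E\phi=0$. By (\ref{id2}), $\Pi\phi=f\,(1,-1)$ would satisfy $f''+Ff-\omega_0^2f=f_0$. Multiplying by $f_0$ and integrating, we would get $\int f_0^2=0$, which is impossible.

Thus $T$ has a one-dimensional kernel and a range of codimension one, and the transversality condition holds. The theorem of Crandall and Rabinowitz \cite[Theorem 1.7]{CR} gives zeros of $\mathcal F$ with
$$w=\varepsilon A\phi_0\cos\vartheta+o(\varepsilon)\ \mbox{ in }X,\qquad\omega\to\omega_0\qquad(\varepsilon\to0).$$
The function $v=V+w$ satisfies $v_{tt}+\omega^2v_{\vartheta\vartheta}+Ae^v=-\lambda ADV'$. Pair this with $A^{-1}v_t$ and integrate over the cylinder. The left side gives
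$$\pi\big[V'\cdot A^{-1}V'\big]_{-\infty}^{\infty}=\pi\big(\eta\cdot A\eta-4\eta_1-4\eta_2\big)=0 .$$
So $\lambda\int(V'+w_t)\cdot DV'=0$, and $\lambda=0$ for small $\varepsilon$.

Now put $\nu=1/\omega$, $\beta=2\nu-2$ and
$$u_i(re^{i\vartheta})=v_i(\nu\log r,\vartheta)-2\nu\log r+2\log\nu .$$
This function solves the equations in (\ref{sys}) on $\C^*$ and has finite energy. It has a finite limit at $0$, so it is a solution on $\R^2$. For small $\varepsilon\ne0$ it is not radial, and $\nu\notin\N$. In particular $\beta\ne0$, and Theorem A shows that $\beta>0$. $\Box$

\section{Non-degeneracy of the linearized system}

The derivatives listed in Theorem \ref{nondeg} are linearly independent bounded solutions of (\ref{lin}). We show that they span all of them.

\begin{lem}\label{freq}
Let $n$ be arbitrary, assume $(H1)$ and $(S)$, and let $U$ be a profile of finite energy. Then $\mathcal N_\omega=\{0\}$ for $\omega\ne1$, and $\dim\mathcal N_1\le1$.
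\end{lem}

\pf{Lemma \ref{freq}} Let $\phi\in\mathcal N_\omega$, $\chi=\Pi\phi$ and $f=-\chi\cdot A\chi$. By (\ref{master}),
$$\tfrac12f''=-\chi'\cdot A\chi'+\omega^2f+(A\chi)\cdot W(A\chi).$$
The components of $\chi$ and of $\chi'$ sum to zero, so by $(S)$ all three terms are nonnegative. The bounded convex function $f$ is constant, and hence all three terms vanish. Then $WA\chi=0$, so $\chi''=\omega^2\chi$ and $\chi=0$. Now $\phi=\Phi y$, and (\ref{id3}) gives $(\omega^2-1)\Phi=0$. If $\omega=1$, the relation $E\phi=0$ is the scalar equation $\Phi'=\gamma\Phi$. $\Box$

\medskip

\pf{Theorem \ref{nondeg}} Let $\psi$ be a bounded solution of (\ref{lin}).

\smallskip
Case 1: $u$ is radial. Then $u_i=U_i(r^\nu)+2\log\nu$ for a profile $U$ of finite energy. In the variable $t=\nu\log r$, the coefficients of $\cos j\vartheta$ and $\sin j\vartheta$ in $A^{-1}\psi$ belong to $\mathcal N_{j/\nu}$ for $j\ge1$. By Lemma \ref{freq} they vanish unless $j=\nu$, and this mode contributes at most two dimensions. The mode $j=0$ contributes one dimension, by Lemma \ref{known}(c).

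\smallskip
Case 2: $n=2$ and $u$ is not radial. Then $\nu\in\N$ and $u$ is given by (\ref{lift}). A dot will denote the derivative at $\varepsilon=0$ of a quantity formed from $u+\varepsilon\psi$. This function solves the equations up to $O(\varepsilon^2)$ locally on $\C^*$, so the computation of $\bar\partial Q$ in the appendix shows that $\dot Q$ is holomorphic on $\C^*$. Interior estimates give $\nabla\psi=O(|z|^{-1})$ and $\nabla^2\psi=O(|z|^{-2})$ at infinity. Thus $z\dot Q$ is bounded and tends to zero at infinity, so $\dot Q=0$.

We may therefore linearize (\ref{vekua}) at $\Omega=0$:
$$\bar\partial\dot\Omega=\delta\big(\Theta_s-(p-\Theta)\tau\Theta_\tau\big)P\,\overline{\dot\Omega},\qquad
\dot\Omega=\dot\xi_1-\Theta\dot P-P(\Theta_s\dot s+\Theta_\tau\dot\tau).$$
Since $|P\dot\tau|\le\tau(2|\dot P|+|P|\,\|\psi\|_\infty)$, Lemma \ref{bound} gives $|\dot\Omega|\le C/(1+|z|)$. Lemmas \ref{bound} and \ref{liouville} then give $\dot\Omega=0$.

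Hence $(\psi,\dot P)$ solves the linearization of (\ref{closed}), whose solution space has real dimension at most four. The derivatives of (\ref{lift}) with respect to $U(0)\in\R^2$ and $b\in\C$ give four independent solutions, so $\psi$ is a combination of them. The derivatives in $b$ are bounded. The remaining part of $\psi$ is therefore a bounded solution of the linearized regular system that is radial in $\zeta-b$. By Lemma \ref{known}(c) it is a multiple of $\partial_\mu u$. $\Box$

\section{Appendix}

\pf{Lemma \ref{stress}} By (\ref{basic}),
$$\bar\partial Q=-\frac14\partial R+\frac14\rho\cdot A\xi+\frac{\beta R}{8z}=0\quad\mbox{on }\C^* .$$
Since $\beta\ge0$, elliptic regularity gives $u\in C^2(\R^2)$, so $zQ$ is entire. By Lemma \ref{known}(a), as $\lambda\to\infty$ the functions $u_i(\lambda z)+(A\sigma)_i\log\lambda$ converge to $c_i-(A\sigma)_i\log|z|$, and their Laplacians tend to zero, both in $C^1_{loc}(\C^*)$. By interior estimates the convergence holds in $C^2_{loc}(\C^*)$. Thus $z\xi\to-\sigma/2$ and $z^2\partial P\to\frac12\sum_i\sigma_i$ at infinity, which gives
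$$z^2Q\to\frac12\sum_i\sigma_i-\frac18\,\sigma\cdot A\sigma+\frac\beta4\sum_i\sigma_i=\frac18\Lambda_I(\sigma).$$
In particular $zQ\to0$. Hence $Q\equiv0$, and then $\Lambda_I(\sigma)=0$. $\Box$

\medskip

\pf{Lemma \ref{profile}} As a function of $x=r^2$, a profile satisfies
$$U(x)=U(0)+\frac x4\int_0^1(\log\lambda)\,Ae^{U(\lambda x)}\,d\lambda .$$
For $x$ in a small complex disk, the right side is a contraction on a ball of bounded holomorphic functions, locally uniformly in $U(0)\in\C^n$. This gives analyticity in $(x,U(0))$ near $x=0$. Away from $x=0$ the usual theorem on smooth dependence applies.

From $rU'(r)=-AM$ we get $\xi=-M/(2z)$ and the first two equations of (\ref{ode}). These imply that $m'-2m+\frac12M\cdot AM$ is constant, and its limit at $t=-\infty$ is zero. A direct computation shows that this expression equals $-4z^2Q$. $\Box$

\medskip

\pf{Lemma \ref{liouville}} Let $b=\bar\partial f/f$ where $f\ne0$, and $b=0$ elsewhere. Then $\bar\partial f=bf$ and $|b|\le h$. Set
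$$\varphi(z)=\frac1\pi\int_\C b(\zeta)\Big(\frac1{z-\zeta}+\frac1\zeta\Big)\,d^2\zeta .$$
This function belongs to $W^{1,q}_{loc}(\C)$ for every $q<\infty$, and $\bar\partial\varphi=b$. The modulus of the kernel is $|z|/(|\zeta||z-\zeta|)$. As $|z|\to\infty$, the region $|\zeta|<|z|/2$ contributes $o(\log|z|)$ and its complement contributes $o(1)$. So $fe^{-\varphi}$ is holomorphic on $\C^*$, is bounded near $0$, and tends to zero at infinity. It therefore vanishes. $\Box$

\medskip

\pf{Lemma \ref{ident}} We have $\sum_i(L\phi)_i=\Phi''+\varrho\cdot A\phi$ and $\varrho'=2\varrho-DAM$. Expanding both sides of (\ref{id1}), we find
$$E(L\phi)-(E\phi)''=(\varrho'-2\varrho+DAM)\cdot A\phi=0 .$$

For (\ref{id2}), note that $\Pi y=0$, that $\Pi$ fixes vectors whose components sum to zero, and that $\Pi\varrho=my'$. For $X\in\R^n$,
\begin{equation}\label{pid}
\Pi DX=\sum_i\varrho_iX_i(\mathbf e_i-y)=WX+(M\cdot X)\,y' .
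\end{equation}
Apply $\Pi$ to $(my)''=2\varrho-DAM$. This gives
$$my''+2m'y'=2my'-WAM-(M\cdot AM)y',$$
and so $y''=-2y'-WAy$ by the last equation of (\ref{ode}). Since $\phi=\chi+\Phi y$, we obtain from (\ref{pid})
$$\Pi\phi''=\chi''+2\Phi'y'+\Phi y'',\qquad \Pi DA\phi=WA\chi+\Phi WAy+(M\cdot A\phi)y' .$$
The sum of these two equations is (\ref{id2}).

For (\ref{id3}) we start from
$$(E\phi)'=2\sum_i(L\phi)_i-2\Phi'+M\cdot A\phi'-\varrho\cdot A\phi$$
and insert $\phi=\chi+\Phi y$ and $\varrho=m'y+my'$. The result is
$$(E\phi)'=2\sum_i(L\phi)_i-2\gamma\Phi'-m'(y\cdot Ay)\Phi+M\cdot A\chi'-\varrho\cdot A\chi .$$
Also $E\phi=2\Phi'-2\gamma\Phi+M\cdot A\chi$. The last equation of (\ref{ode}) gives $2\gamma^2+m'(y\cdot Ay)=2$, and (\ref{id3}) follows. $\Box$

\end{document}
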